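\documentclass[pre,preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Equilibrium dynamics of a Brownian particle with a coordinate dependent temperature: classification and microcanonical derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which Langevin equations with coordinate dependent damping and noise and a speed dependent force are limits of Hamiltonian systems in equilibrium. The temperature need not be uniform. Every smooth positive profile $\theta(x)$ occurs, with every damping tensor and every positive density, provided that the force contains the term $\frac12m|v|^2\nabla\ln\theta$. The derivation uses a particle of constant mass and $N$ harmonic oscillators in the microcanonical ensemble. We prove that the error on path space is of exact order $\sqrt{\ln N/N}$. For any harmonic bath, the local temperature follows the geometric mean of the bath frequencies. Bhattacharyay's inertial model lacks the quadratic term and is never an equilibrium limit when its damping varies. His modified Boltzmann distributions, over-damped dynamics and global diffusivity are nevertheless all obtained from a Hamiltonian in equilibrium.
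\end{abstract}
\maketitle

A large molecule in a solvent feels a friction that changes with its conformation $x$. Bhattacharyay \cite{b1,b2,b3} proposed that the equilibrium of such a system is described by
\begin{equation}\label{alt}
m\,dv=[F(x)-\Gamma(x)v]\,dt+\Gamma(x)\sqrt{2T/\langle\Gamma\rangle}\,dW .
\end{equation}
Here $v=\dot x$, $W$ is a Wiener process, $k_B=1$, and $\Gamma$ is the friction coefficient, written $m\Gamma$ in the inertial equation of ref.~\cite{b3}. The model has a local temperature $\theta(x)=T\Gamma(x)/\langle\Gamma\rangle$ and a constant diffusivity $D=T/\langle\Gamma\rangle$. The distributions proposed for the inertial and the over-damped dynamics are, respectively,
\begin{equation}\label{mod}
P(x,v)\propto\Gamma^{-3/2}\exp\Big(\int^x\frac F\theta-\frac{mv^2}{2\theta}\Big),
\qquad
\rho(x)\propto\exp\int^x\frac F\theta .
\end{equation}
The main result of ref.~\cite{b3} is a derivation of Eq.~(\ref{alt}) from Zwanzig's Hamiltonian. It rests on two extra assumptions: the density of oscillators changes with $x$, and the bath starts at the local temperature that is to be explained.

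Three questions are left open. (a) Can a Hamiltonian system in equilibrium have a coordinate dependent temperature? (b) If so, which stochastic dynamics are possible? (c) What property of the bath sets that temperature?

In the conventional theory a nonlinear coupling to oscillators gives coordinate dependent damping at uniform temperature \cite{zwan,lind}. Limit theorems for oscillator baths, some with rates or with microcanonical data, are given in refs.~\cite{sw,hk,ks,av,hs}. They also concern a uniform temperature. A varying temperature has been obtained by driving the bath, or by preparing a separate bath at each point \cite{jm,val,afo}. Such states are out of equilibrium, and the resulting equation, of which Eq.~(\ref{alt}) is an instance, produces entropy \cite{cel}.

The closest work is that of Polettini \cite{pol}. He postulated a locally Maxwellian steady state in one dimension and found that it requires a force quadratic in the velocity. He showed that the same equation describes a particle constrained to a curve at uniform temperature, and he called for a microscopic derivation. In one dimension Eq.~(\ref{cond}) below is his equation, with variable damping allowed.

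In this paper we answer the three questions. Section I classifies the possible equations. Section II derives all of them from the microcanonical ensemble of a finite Hamiltonian system, with matching upper and lower bounds on the error. We have not found such a two-sided rate in the literature even for uniform temperature. The construction borrows the idea that temperature follows the local rate of clocks \cite{te,lut,rs}, and the Poincar\'e time transformation as used for thermostats \cite{bll}. We then comment on experiments and discuss the limits of the result.

\section{The generalized Langevin dynamics in equilibrium}

Let the conformation space be the flat torus $\mathbb T^d$, as for a set of dihedral angles. Put $\epsilon=m|v|^2/2$ and consider
\begin{equation}\label{gle}
dx=v\,dt,\qquad m\,dv=[B(x,\epsilon)-\Gamma(x)v]\,dt+\sqrt{2\Sigma(x)}\,dW .
\end{equation}
The matrices $\Gamma$ and $\Sigma$ are smooth, symmetric and positive definite. The force $B$ is smooth, and it and its $x$-derivatives grow at most polynomially in $\epsilon$. No relation among $B$, $\Gamma$ and $\Sigma$ is assumed.

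Consider Hamiltonians $H_N=|p|^2/2m+V_N(x,z)$, where $z$ is the phase point of an arbitrary finite bath, and let each be given an ensemble that is a function of $H_N$. The canonical and microcanonical ensembles are examples. We call Eq.~(\ref{gle}) an \emph{equilibrium limit} if, for some such sequence, the paths $(x(t),p(t)/m)$ converge in law, uniformly on bounded time intervals, to a solution of Eq.~(\ref{gle}).

\medskip\noindent
\textbf{Theorem 1.} \emph{Eq.~(\ref{gle}) is an equilibrium limit if and only if there are a smooth function $\theta>0$ and a smooth probability density $\rho>0$ such that}
\begin{equation}\label{cond}
\Sigma=\theta\,\Gamma,\qquad
B=\theta\,\nabla\ln\big(\rho\,\theta^{1-d/2}\big)+\epsilon\,\nabla\ln\theta .
\end{equation}
\emph{The limit is then stationary, with density}
\begin{equation}\label{P}
P(x,v)=\rho(x)\Big(\frac m{2\pi\theta(x)}\Big)^{d/2}e^{-\epsilon/\theta(x)} .
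\end{equation}

\medskip\noindent
\emph{Proof of necessity.} Each ensemble is stationary and is invariant under all orthogonal maps of $p$. The one-time law $\mu$ of the limit inherits both properties. Write the generator as $\mathcal L_0+\mathcal L_1$, where
\[
\mathcal L_0=v\cdot\nabla_x+m^{-1}B\cdot\nabla_v,\qquad
\mathcal L_1=-m^{-1}\Gamma v\cdot\nabla_v+m^{-2}\Sigma:\nabla_v^2 .
\]
Stationarity gives $\int(\mathcal L_0+\mathcal L_1)\phi\,d\mu=0$ for smooth $\phi$ of compact support. The map $v\to-v$ preserves $\mu$ and $\mathcal L_1$ and reverses the sign of $\mathcal L_0$. Hence $\int\mathcal L_0\phi\,d\mu=\int\mathcal L_1\phi\,d\mu=0$.

Let $\rho$ be the $x$-marginal of $\mu$, so far only a measure. At fixed $x$, $\mathcal L_1$ is an Ornstein--Uhlenbeck operator. So, for $\rho$-almost every $x$, the conditional law of $v$ is the centred Gaussian of covariance $S/m$, where $\Gamma S+S\Gamma=2\Sigma$. The function $\theta=\mathrm{tr}\,S/d$ is smooth and positive. Isotropy forces $S=\theta I$, and thus $\Sigma=\theta\Gamma$, on the support of $\rho$.

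The Gaussian tails allow the test function $\phi=a(x)\cdot v$ in the identity for $\mathcal L_0$. This gives $\nabla(\theta\rho)=\bar B\rho$ as distributions, where $\bar B(x)$ is the Maxwellian average of $B$ and is smooth. By elliptic regularity $\rho$ has a smooth density. Along every line this density solves a linear homogeneous differential equation, so it vanishes nowhere. Thus $\Sigma=\theta\Gamma$ everywhere, and $\mu$ has the density (\ref{P}).

The equation $\mathcal L_0^*P=0$ now reads $v\cdot[\nabla_xP+\partial_\epsilon(BP)]=0$. The bracket does not depend on the direction of $v$, so it vanishes. Integrating from $\epsilon$ to $\infty$ gives $BP=\nabla_x(\theta P)$, which is Eq.~(\ref{cond}). $\square$

\medskip
Sufficiency is proved in Section II. First we apply the theorem to Eq.~(\ref{alt}). There $\theta=D\Gamma$ and $B=F(x)$ does not depend on $\epsilon$. Hence \emph{Eq.~(\ref{alt}) is not an equilibrium limit unless $\Gamma$ is constant}, whatever the bath.

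The distributions (\ref{mod}), however, are allowed. Take $d=1$, $\theta=D\Gamma$ and $\oint F/\Gamma=0$, so that they are periodic. By Eq.~(\ref{cond}), the first is obtained from
\begin{equation}\label{fix}
B=F+\tfrac12(mv^2-\theta)\,\Gamma'/\Gamma ,
\end{equation}
and the second from $B=F+\frac12(mv^2+\theta)\Gamma'/\Gamma$. The term missing from Eq.~(\ref{alt}) in the first case has zero Maxwellian average at every $x$. The additive-noise dynamics of refs.~\cite{b1,b3} is also recovered, by the usual small-mass argument (compare ref.~\cite{hot}).

\medskip\noindent
\textbf{Proposition 2.} \emph{Let $\Gamma$ be scalar, let $\theta=D\Gamma$ with $D$ constant, and let $(x,v)$ solve Eqs.~(\ref{gle}) and (\ref{cond}) with stationary density (\ref{P}). Let}
\begin{equation}\label{od}
dX=D\,\nabla\ln\rho(X)\,dt+\sqrt{2D}\,dW,\qquad X(0)=x(0).
\end{equation}
\emph{Then $\EE|x(t)-X(t)|^2=O(m)$ as $m\to0$, uniformly on bounded time intervals.}

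\medskip\noindent
\emph{Proof.} It\^o's formula gives
\[
d\Big(x+\frac{mv}\Gamma\Big)=\Big[\frac B\Gamma+mv\,(v\cdot\nabla\Gamma^{-1})\Big]dt+\sqrt{2D}\,dW .
\]
By stationarity the moments of $\sqrt m\,v$ do not depend on $m$. For smooth $g(x)$, It\^o's formula applied to $m^2v_av_b\,g/2\Gamma$ therefore shows that $\int_0^tg\,(mv_av_b-\theta\delta_{ab})\,dt'$ is $O(\sqrt m)$ in $L^2$. So $mv_av_b$ may be replaced by $\theta\delta_{ab}$ in the bracket, which becomes
\[
D\nabla\ln\rho+D\nabla\ln\theta-D\nabla\ln\Gamma=D\nabla\ln\rho .
\]
Since $mv/\Gamma=O(\sqrt m)$, Gronwall's inequality finishes the proof. $\square$

\medskip
For the second distribution in Eq.~(\ref{mod}), Eq.~(\ref{od}) is exactly $dX=(F/\Gamma)\,dt+\sqrt{2D}\,dW$.

\section{Microscopic derivation of the dynamics}

We first find what a harmonic bath must do to produce a local temperature. Consider $N$ oscillators with the most general coordinate dependence,
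\begin{equation}\label{gen}
H=\frac{|p|^2}{2m}+\Phi_N(x)+\frac12\,(z-z_N(x))^{\sf T}A_N(x)\,(z-z_N(x)),
\qquad z\in\mathbb R^{2N},\quad A_N>0 .
\end{equation}
The geometric mean of the bath frequencies at fixed $x$ is $\bar\omega_N=(\det A_N)^{1/2N}$. On the shell $H=E$, put $\theta_N=(E-\Phi_N)/N$ and let $\rho_N$ be the microcanonical density of $x$.

\medskip\noindent
\textbf{Proposition 3.} \emph{Given $x$, the law of $p/\sqrt{m\theta_N(x)}$ tends to the standard Gaussian, so $\theta_N$ is the local temperature. Suppose that two accessible conformations satisfy $\ln[\rho_N(x)/\rho_N(x')]=o(N)$ and $\bar\omega_N(x)/\bar\omega_N(x')\to\lambda\in(0,\infty)$. Then $\theta_N(x)/\theta_N(x')\to\lambda$.}

\medskip\noindent
\emph{Proof.} Integrating $\delta(H-E)$ over $z$ gives a density proportional to $\bar\omega_N^{-N}(N\theta_N-\epsilon)_+^{N-1}$. At fixed $x$ this is proportional to $(1-\epsilon/N\theta_N)_+^{N-1}$, which proves the first claim. Integrating over $p$ gives $\rho_N\propto\bar\omega_N^{-N}\theta_N^{N-1+d/2}$. Take the logarithm of the ratio at $x$ and $x'$ and divide by $N$. $\square$

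\medskip
The Hamiltonian of ref.~\cite{b3} moves only the centres of the oscillators, so its temperature is uniform. A varying temperature needs varying frequencies, together with a potential $\Phi_N\simeq E-N\theta$. This suggests the following model.

Let $\theta$, $\rho$ and $\Gamma$ be given, with temperatures measured in a fixed unit. By Nash's theorem \cite{nash}, every smooth metric on $\mathbb T^d$ is induced by a smooth map into some $\mathbb R^r$. So there is $G:\mathbb T^d\to\mathbb R^r$ whose Jacobian $J$ satisfies $J^{\sf T}J=\Gamma$. Fix $L>0$ and set
\[
U=-\ln\big(\rho\,\theta^{1-d/2}\big),\qquad
\omega_j=(j-\tfrac12)\frac\pi L,\qquad \kappa^2=\frac2L,\qquad N=rn .
\]
With canonical pairs $q_j,\pi_j\in\mathbb R^r$, the Hamiltonian is
\begin{equation}\label{H}
H_N=\frac{|p|^2}{2m}+\theta(x)\Big[U(x)-N+\frac12\sum_{j=1}^n\big(|\pi_j|^2+|\omega_jq_j-\kappa G(x)|^2\big)\Big].
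\end{equation}
For constant $\theta$ this is Zwanzig's model. For $N>\max U$ the shell $H_N=0$ is smooth and compact. Let $(x_N,v_N)$ be the motion of the particle in the microcanonical ensemble on this shell. Let $(x,v)$ solve Eqs.~(\ref{gle}) and (\ref{cond}) with initial density (\ref{P}). For $t_*=L/\max\theta$, define the Wasserstein distance
\[
\mathcal D_N=\inf\ \EE\min\Big\{1,\ \sup_{0\le t\le t_*}\big(|x_N-x|+|v_N-v|\big)\Big\},
\]
where the infimum is over all couplings of the two processes.

\medskip\noindent
\textbf{Theorem 4.} \emph{There are constants $c,C>0$, independent of $N$, such that for all large $N$}
\[
c\sqrt{\frac{\ln N}N}\le\mathcal D_N\le C\sqrt{\frac{\ln N}N}.
\]

\medskip
This gives the sufficiency in Theorem 1: let $L\to\infty$ and choose $N=N(L)$ so large that $\mathcal D_N\le1/L$. The limit is stationary because each approximation is.

In the proof, $\eta_n=\sqrt{\ln n/n}$ and $\|\cdot\|_q$ is the $L^q$ norm over the randomness, for any $1\le q<\infty$. Constants may depend on $q$ and on the data, but not on $n$.

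\medskip\noindent
\emph{Step 1: eliminating the bath.} Put $\alpha_j=\omega_jq_j-\kappa G(x)$ and $\xi=(\alpha_j,\pi_j)_{j\le n}\in\mathbb R^{2N}$. Then $H_N=\theta K$, where
\[
K=k(x,p)+\tfrac12|\xi|^2-N,\qquad k=\frac{|p|^2}{2m\theta}+U .
\]
The ensemble is proportional to $\theta^{-1}\delta(K)\,dx\,dp\,d\xi$. On the shell $dH_N=\theta\,dK$, so the motion is the flow of $K$ in the time $s=\int_0^t\theta(x)\,dt'$. Note that $s\le L$ when $t\le t_*$. With a prime for $d/ds$, and with $u=p/m\theta$ and $Y=\kappa\sum_j\alpha_j$,
\[
x'=u,\qquad p'=-\nabla_xk+J^{\sf T}Y,\qquad
\alpha_j'=\omega_j\pi_j-\kappa Ju,\qquad \pi_j'=-\omega_j\alpha_j .
\]
Solving the last two equations and integrating once gives
\[
\int_0^sY=\kappa\sum_{j\le n}\frac{\alpha_j(0)\sin\omega_js+\pi_j(0)(1-\cos\omega_js)}{\omega_j}
-\int_0^s\chi_n(s-s')\,(Ju)(s')\,ds',
\]
where $\chi_n(s)=\kappa^2\sum_{j\le n}\omega_j^{-1}\sin\omega_js$. Each of the families $\kappa\sin\omega_js$ and $\kappa\cos\omega_js$ is an orthonormal basis of $L^2[0,L]$. Expanding the constant $1$ in the first gives
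\begin{equation}\label{chi}
1-\chi_n=\kappa^2\sum_{j>n}\frac{\sin\omega_js}{\omega_j},\qquad
\int_0^L(1-\chi_n)^2ds\le\frac Cn .
\end{equation}
For any constant vector $c_n$, define $w_N=c_n+\int_0^s(Y+Ju)\,ds'$. The particle then obeys exactly
\begin{equation}\label{s}
dx=u\,ds,\qquad dp=(-\nabla_xk-\Gamma u)\,ds+J^{\sf T}dw
\end{equation}
with $w=w_N$. We call this solution $(x_N,p_N)$, and write $u_N$ for its value of $u$.

\medskip\noindent
\emph{Step 2: the limit process.} Let $(x_0,p_0)$ have density proportional to $\theta^{-1}e^{-k}$, which is Eq.~(\ref{P}). Let $a_j,b_j$, $j\ge1$, be standard Gaussian vectors in $\mathbb R^r$, independent of each other and of $(x_0,p_0)$. Put
\[
w(s)=\kappa\sum_{j\ge1}\frac{a_j\sin\omega_js+b_j(1-\cos\omega_js)}{\omega_j}.
\]
By the basis property this is a sum of two independent Wiener processes on $[0,L]$. Let $(x,p)$ solve Eq.~(\ref{s}) with this $w$, starting from $(x_0,p_0)$. In the time $t=\int ds/\theta$ its drift is $-\theta\nabla_xk-\Gamma v=B-\Gamma v$ and its noise covariance is $2\theta\Gamma$. So it is the process of Theorem 4.

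The generator of Eq.~(\ref{s}) sends $e^{k/2}$ to
\[
e^{k/2}\Big(-\frac14\,u\cdot\Gamma u+\frac{\mathrm{tr}\,\Gamma}{2m\theta}\Big)\le Ce^{k/2}.
\]
Thus $e^{k/2-Cs}$ is a supermartingale with finite initial mean. By the maximal inequality there is no explosion, and
\[
M=1+\sup_{s\le L}(|p|+|w|)
\]
has Gaussian tails.

\medskip\noindent
\emph{Step 3: coupling the initial data.} Let $\ell=\lceil\sqrt n\,\rceil$. Consider the following linear functionals of $\xi$: the coordinates with $j\le\ell$, and the $r$ components of $\sum_{j\le n}\pi_j/\omega_j$. Let $\Pi$ be the orthogonal projection of $\mathbb R^{2N}$ onto the span of their coefficient vectors. Its rank is $\nu=O(\sqrt n)$. Put $\gamma=(a_j,b_j)_{j\le n}$ and $c_n=\kappa\sum_{j>n}b_j/\omega_j$. Start the finite system at
\begin{equation}\label{init}
x_N(0)=x_0,\qquad p_N(0)=p_0+J(x_0)^{\sf T}c_n,\qquad \xi(0)=\Pi\gamma+R\,(1-\Pi)\gamma,
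\end{equation}
with $R\ge0$ chosen so that $K=0$. Let $\mathcal G$ be the event that this is possible and that $|(1-\Pi)\gamma|^2\ge N$. By Chebyshev's inequality its complement has probability $O(1/n)$. Outside $\mathcal G$ we start anywhere on the shell, and we set $R=1$ in the estimates below.

We claim that this initial law is within $O(n^{-1/2})$ of the microcanonical one in total variation. The argument follows Diaconis and Freedman \cite{df}. In the microcanonical ensemble and in Eq.~(\ref{init}), $(1-\Pi)\xi$ is uniform on a sphere given $(x,p,\Pi\xi)$. So it suffices to compare the laws of $(x,p,\Pi\xi)$. Shifting the conditionally Gaussian $p_0$ by $J^{\sf T}c_n$ costs at most $C\,\EE|c_n|=O(n^{-1/2})$. It remains to compare densities proportional to
\[
\theta^{-1}e^{-\mathcal E}\quad\text{and}\quad\theta^{-1}(N-\mathcal E)_+^{N-\mathcal E_*},
\qquad \mathcal E=k+\tfrac12|\Pi\xi|^2,\quad \mathcal E_*=\tfrac\nu2+1 .
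\]
The logarithm of the second divided by the first is concave in $\mathcal E$ and maximal at $\mathcal E_*$. Its second derivative is at least $-4/N$ for $\mathcal E\le N/2$. So the ratio $\psi$, normalized to have maximum $1$, satisfies $1-\psi\le2(\mathcal E-\mathcal E_*)^2/N$. For large $N$ this bound holds trivially when $\mathcal E>N/2$. The total variation distance is at most the mean of $1-\psi$ under the first density. That mean is at most $C(1+\nu)/N=O(n^{-1/2})$, which proves the claim.

It is therefore enough to prove the upper bound for the data (\ref{init}), and we may discard events of probability $O(n^{-1/2})$. On $\mathcal G$,
\[
|R-1|\le|R^2-1|\le N^{-1}\big|2N-|\gamma|^2-2k(x_0,p_N(0))\big|,
\]
so $\|R-1\|_q\le Cn^{-1/2}$.

\medskip\noindent
\emph{Step 4: the error in the driving signal.} Define $\delta_j=(\delta a_j,\delta b_j)$ to be the $j$th component of $(R-1)(1-\Pi)\gamma$ for $j\le n$, and $-(a_j,b_j)$ for $j>n$. Then
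\begin{equation}\label{delta}
\delta_j=0\ \ (j\le\ell),\qquad \|\delta_j\|_q\le Cn^{-1/2}\ \ (\ell<j\le n),\qquad \|\delta_j\|_q\le C\ \ (j>n).
\end{equation}
The choice of $\Pi$ gives $\sum_{j\le n}\delta b_j/\omega_j=0$. With our choice of $c_n$, the constant terms in $e=w_N-w$ therefore cancel. On $\mathcal G$ we have $e=e_1+e_2$, where
\[
e_1=\kappa\sum_{j\ge1}\frac{\delta a_j\sin\omega_js-\delta b_j\cos\omega_js}{\omega_j},\qquad
e_2=\int_0^s(1-\chi_n)(s-s')\,J(x_N(s'))\,u_N(s')\,ds' .
\]
Write $e_1=(R-1)g_1+g_2$, where $g_1$ and $g_2$ are centred Gaussian series containing the modes $j\le n$ and $j>n$. In either series the block $2^i\le j<2^{i+1}$ has variance at most $C2^{-i}$ at each $s$, because a projection does not increase variances. By Bernstein's inequality, the supremum of a block is at most twice its maximum over $C2^i$ equally spaced points of a period. That supremum therefore has norm at most $C\sqrt{(i+1)2^{-i}}$.

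Summing over blocks gives $\|\sup|g_1|\|_q\le C$ and $\|\sup|g_2|\|_q\le C\eta_n$. Also, $g_2(s)$ has variance $O(1/n)$. Together with Eq.~(\ref{chi}), this yields
\begin{equation}\label{e}
\big\|\sup|e_1|\big\|_q\le C\eta_n,\qquad
\Big\|\int_0^L|e_1|^2ds\Big\|_q\le\frac Cn,\qquad
|e_2(s)|\le\frac C{\sqrt n}\sup_{[0,s]}|p_N| .
\end{equation}
We discard the event $\sup|e_1|>1$, whose probability is $O(\eta_n^2)$.

\medskip\noindent
\emph{Step 5: the error in the trajectory.} Put $y=p-J^{\sf T}w$ and $y_N=p_N-J(x_N)^{\sf T}w_N$. Since $x$ is differentiable, Eq.~(\ref{s}) becomes an ordinary differential equation $\zeta'=f(\zeta,w)$ for $\zeta=(x,y)$:
\[
x'=u,\qquad y'=-\nabla_xk-\Gamma u-(u\cdot\nabla J)^{\sf T}w,\qquad p=y+J^{\sf T}w .
\]
The first right-hand side has degree one in $(y,w)$ and the second has degree two. The coefficients are smooth and periodic in $x$. By Eq.~(\ref{init}), $\zeta_N(0)=\zeta(0)$.

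Let $\Lambda(s)=\partial_wf(\zeta(s),w(s))$, evaluated along the limit process. It is affine in $(y,w)$. So it is an It\^o process bounded by $CM$, with drift bounded by $CM^2$ and with a bounded coefficient of $dw$. Integration by parts and the Burkholder--Davis--Gundy inequality give
\[
\|Z_j\|_q\le C\quad\text{for all }j,\qquad
Z_j=\omega_j\sup_{s\le L}\Big|\int_0^s\Lambda(s')\,e^{i\omega_js'}ds'\Big| .
\]
We integrate $\Lambda e_1$ term by term. For $\Lambda e_2$ we exchange the order of integration and use Eq.~(\ref{chi}). This gives
\[
\Big|\int_0^s\Lambda e_1\Big|\le C\sum_{j\ge1}\frac{Z_j|\delta_j|}{j^2},\qquad
\Big|\int_0^s\Lambda e_2\Big|\le C\sup_{[0,s]}|p_N|\sum_{j>n}\frac{Z_j}{j^2}.
\]
Define
\[
\mathcal F=\sum_{j\ge1}\frac{Z_j|\delta_j|}{j^2}+\sum_{j>n}\frac{Z_j}{j^2}+\int_0^L|e_1|^2ds+\frac1n .
\]
H\"older's inequality and Eqs.~(\ref{delta}) and (\ref{e}) give $\|\mathcal F\|_q\le C(n^{-1/2}\ell^{-1}+n^{-1})\le C/n$. No independence between $Z_j$ and $\delta_j$ is needed.

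Let $\sigma$ be the first time at which $|p_N-p|\ge1$, or $L$ if there is none. On $[0,\sigma]$, the quantities $|p_N|$, $|w_N|$, $|y_N|$ and $|y|$ are at most $CM$. Since $f(\zeta,w_N)-f(\zeta,w)=\Lambda e+O(|e|^2)$, the integral of this difference up to any $s\le\sigma$ is at most $CM^2\mathcal F$.

Put $\Delta=M|x_N-x|+|y_N-y|$. In view of the degrees noted above, the $x$ and $y$ components of $f(\zeta_N,w_N)-f(\zeta,w_N)$ are at most $C\Delta$ and $CM\Delta$ respectively. Hence, for $s\le\sigma$,
\[
\Delta(s)\le CM\int_0^s\Delta\,ds'+CM^3\mathcal F,
\qquad\text{and so}\qquad
\Delta(s)\le CM^3e^{CM}\mathcal F .
\]
Also $|p_N-p|\le C(\Delta+|e|)$. Because $M$ has Gaussian tails, there is a random variable $Q$ with $\|Q\|_q\le C$ such that, on $[0,\sigma]$,
\begin{equation}\label{Q}
|x_N-x|\le Q/n,\qquad |p_N-p|\le Q\eta_n .
\end{equation}
If $\sigma<L$ then $Q\eta_n\ge1$, which has probability $O(\eta_n^2)$. We discard this event too.

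\medskip\noindent
\emph{Step 6: return to physical time.} By Eq.~(\ref{Q}), the clocks $\int ds/\theta(x_N)$ and $\int ds/\theta(x)$ differ by at most $CQ/n$. Their rates are bounded above and below, so their inverses differ by at most $CQ/n$ on $[0,t_*]$.

The largest oscillation of $(x,p)$ over intervals of length $1/n$ is at most $CM^2/n$ plus $C$ times that of $w$. Its norm is therefore $O(\eta_n)$. An interval of length $CQ/n$ is covered by $CQ+1$ such intervals. Combining this with Eq.~(\ref{Q}) and the Cauchy--Schwarz inequality gives $\mathcal D_N\le C\eta_n+Cn^{-1/2}$, which is the upper bound.

\medskip\noindent
\emph{Step 7: the lower bound.} We return to the exact microcanonical ensemble. Given $x$, the vector $(p/\sqrt{m\theta},\xi)$ is uniform on a sphere of radius $\sqrt{2(N-U)}$ in $\mathbb R^{2N+d}$. So $p$ and $Y/\sqrt n$ have Gaussian tails uniformly in $n$, and $|p|^2\le C\sqrt n\,|p|$. Since $|\dot v_N|\le C(1+|p|^2+|Y|)$, there is $C_0$ with
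\[
\EE\exp\big(|\dot v_N|^2/C_0n\big)\le2 .
\]
By stationarity and Jensen's inequality, the same bound holds for the average of $|\dot v_N|$ over any time interval.

Fix $a>0$ and divide $[0,t_*]$ into intervals of length $h=a/n$. A union bound shows that, with probability tending to one, all these averages are at most $\sqrt{2C_0n\ln n}$. The oscillation of $v_N$ over every interval of length $h$ is then at most $C_1a\eta_n$, with $C_1$ independent of $a$.

A component of $v$ is a $C^1$ function plus a Wiener process run on a clock whose rate is bounded above and below. L\'evy's theorem states that the largest increment of a Wiener process over times at most $h$, on a fixed interval, is almost surely asymptotic to $\sqrt{2h\ln(1/h)}$. So, with probability tending to one, $v$ oscillates by at least $c_1\sqrt a\,\eta_n$ over some interval of length $h$, with $c_1>0$ independent of $a$.

Choose $a$ so small that $c_1\sqrt a>C_1a$. Under every coupling we then have $\sup|v_N-v|\ge\frac12(c_1\sqrt a-C_1a)\eta_n$ with probability tending to one. $\square$

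\medskip
Step 7 uses only stationarity and Gaussian tails of the force on the scale $\sqrt N$. No other bath with these two properties can achieve a better rate.

It remains to identify the global temperature $T$ of Eq.~(\ref{alt}). The phase volume of $\{H_N\le E\}$ is
\[
\Omega(E)\propto\int\theta^{d/2}\,(N-U+E/\theta)^{N+d/2}\,dx .
\]
As $N\to\infty$, the Gibbs temperature $\Omega/\Omega'$ of the whole system therefore tends to
\begin{equation}\label{T}
T(E)=\frac{\int\theta\rho\,e^{E/\theta}dx}{\int\rho\,e^{E/\theta}dx}.
\end{equation}
On our shell $E=0$, so $T=\langle\theta\rangle$. If the bath frequencies $\theta(x)\omega_j$ are proportional to the damping, so that $\theta=D\Gamma$, we obtain
\[
\theta(x)=\frac{T\,\Gamma(x)}{\langle\Gamma\rangle},\qquad D=\frac T{\langle\Gamma\rangle}.
\]
These are the relations postulated in refs.~\cite{b1,b2,b3}, including the non-local average.

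\section{The existing experiment}

Faucheux and Libchaber \cite{fl} measured the diffusion of beads confined between two plates. Ref.~\cite{b3} reads their data as a possible sign of a modified Boltzmann distribution. The present results do not support that reading. In a canonical ensemble, a particle of constant mass has Maxwellian velocities at the bath temperature whatever its interactions. For an isolated harmonic bath, changing $o(N)$ of the frequencies by bounded factors leaves $\bar\omega_N$ asymptotically unchanged. By Proposition 3 the temperature then stays uniform. A bead near a wall is not expected to rescale the spectrum of the whole liquid.

\section{Proposal of a test}

The effect should be sought in an isolated system in which one slow coordinate controls all the frequencies of the bath. An example would be a network of circuits whose inductances and capacitances are all tuned by that coordinate. The potential must balance the mean force of the bath, as in Eq.~(\ref{H}).

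There are then two predictions without free parameters. The local kinetic temperature divided by $\bar\omega(x)$ is constant. The part of the force that is even in the velocity has slope $\partial B/\partial\epsilon=\nabla\ln\theta$, whereas Eq.~(\ref{alt}) gives zero slope.

Velocities must be resolved in such a test. By Proposition 2 the over-damped paths depend only on $D$ and $\rho$. They are the same for a particle at uniform temperature $T$, with damping $T/D$ and potential $-T\ln\rho$.

\section{Discussion}

A coordinate dependent temperature is compatible with Hamiltonian equilibrium, and Theorem 1 lists all the dynamics of the form (\ref{gle}) that result. No temperature profile is imposed on the initial state, which is simply uniform on an energy shell. The particle has constant mass, and the bath shares its local temperature: given $x$, the mean energy per oscillator in Eq.~(\ref{H}) is $\theta(x)(N-U)/(N+d/2)$. This distinguishes the model from the geometric analogue of ref.~\cite{pol}, whose bath is at uniform temperature.

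The mechanism is adiabatic. When $x$ moves, all the bath frequencies change by a common factor, and the bath is heated or cooled as a whole. The potential $-N\theta$ supplies the energy. By Proposition 3, an extensive potential of this kind is unavoidable for a harmonic bath.

The usual argument for a uniform temperature does not apply because the ensembles are inequivalent. Indeed, Eq.~(\ref{T}) gives
\[
T'(0)=1-\langle\theta\rangle\langle1/\theta\rangle<0
\]
unless $\theta$ is constant, so the whole system has a negative heat capacity. The result concerns isolated systems, and a canonical ensemble would restore a uniform temperature. The constants in Theorem 4 depend on the time horizon, and we make no claim about the ergodicity of the finite system.

Within these limits, the distributions, the over-damped equation and the global diffusivity of the alternative model all have a microscopic basis. Its inertial equation acquires one once it is corrected as in Eq.~(\ref{fix}).

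\end{document}
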